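# Ramsey theorems for perfect sets at limits of measurable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be a limit of measurable cardinals. Lücke and Müller proved that every $\Sigma_1$-definable set $D\subseteq\mathcal P(\kappa)$ of size greater than $\kappa$ has a perfect subset, and Schlutzenberg extended this to definitions with ordinal parameters. We strengthen the conclusion without strengthening the hypothesis. Every $\Sigma_1$ colouring of $D^{\operatorname{cf}\kappa}$ by ordinals is constant on a product of perfect sets. If $\operatorname{cf}\kappa=\omega$, analogues of the partition theorems of Galvin and Blass hold, with an optimal bound on the number of colours. If $\operatorname{cf}\kappa>\omega$, then $D$ has a perfect subset whose intersection is unbounded in $\kappa$.

## 1. Introduction

We work in ZFC. Throughout, **$\kappa$ is a limit of measurable cardinals and $\theta=\operatorname{cf}\kappa$**. The space $\mathcal P(\kappa)$ and all sequence spaces carry the topology generated by fixing proper initial segments. For distinct sequences or sets of ordinals $s,t$, let $\Delta(s,t)$ be the first place where they differ.

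### Previous results

Lücke and Müller [LM, Theorem 1.1] proved the following. If $D\subseteq\mathcal P(\kappa)$ is $\Sigma_1$-definable with parameters in $V_\kappa\cup\{\kappa\}$ and $|D|>\kappa$, then $D$ contains a homeomorphic copy of ${}^\theta\kappa$. They also obtained restrictions on definable well-orders and almost disjoint families.

The strongest results I know under this hypothesis are Schlutzenberg's [Sch]. Allowing parameters from $V_\kappa\cup\mathrm{Ord}$, he showed that:

- the perfect set theorem still holds;
- no $\Sigma_1$ relation well-orders more than $\kappa$ subsets of $\kappa$;
- if $\theta>\omega$, no $\Sigma_1$ almost disjoint family has size greater than $\kappa$.

Perfect set theorems for larger classes of definitions are known under rank-into-rank hypotheses [Cr, DIL, Sch]. Measurable cardinals do not suffice once a cofinal $\omega$-sequence is allowed as a parameter [DIL]. Definable colourings of finite sets of *ordinals* are studied in [Lü].

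### New results

Call a set or class **$\Sigma$** if it is $\Sigma_1$-definable from elements of $V_\kappa$, ordinals, and sequences of fewer than $\theta$ ordinals. A function is $\Sigma$ if its graph is.

A **cube** is a product $\prod_{\alpha<\theta}Q_\alpha$ with $0<|Q_\alpha|<\kappa$ and $\sup_\alpha|Q_\alpha|=\kappa$. A subset of $\mathcal P(\kappa)$ is **perfect** if it is closed and homeomorphic to a cube.

Every cube contains a homeomorphic copy of ${}^\theta\kappa$. To see this, identify each $Q_\alpha$ with a cardinal. Given $s\in{}^\theta\kappa$, let $p_\xi$ be the least index above all earlier $p_\eta$ with $1+s(\xi)\in Q_{p_\xi}$. Send $s$ to the sequence with value $1+s(\xi)$ at $p_\xi$ and $0$ elsewhere. Thus a perfect set has size $2^\kappa$ and witnesses the conclusion of [LM, Theorem 1.1].

Let $w_n$ be the number of weak orders (linear orders with ties) on $n$ labelled points, so $w_1,w_2,w_3,w_4=1,3,13,75$.

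**Main Theorem.** *Let $D\subseteq\mathcal P(\kappa)$ be $\Sigma$ with $|D|>\kappa$.*

**(A)** *There is $\vec y\in D^\theta$ such that every $\Sigma$ set containing $\vec y$ includes a product $\prod_{\xi<\theta}P_\xi$ of perfect subsets of $D$. Consequently, for $1\le\tau\le\theta$, every $\Sigma$ function $F:D^\tau\to V_\kappa\cup\mathrm{Ord}$ is constant on a product of $\tau$ perfect sets.*

**(B)** *Suppose $\theta=\omega$.*

1. *There are cardinals $a_0<a_1<\cdots$ with supremum $\kappa$ and a homeomorphism $t\mapsto y_t$ from $\prod_n a_n$ onto a perfect subset of $D$ with the following property. For all $1\le k<\omega$, all $\lambda<\kappa$ and all $\Sigma$ functions $F:D^k\to\lambda$, there is $N<\omega$ such that, for $t_0<_{\rm lex}\dots<_{\rm lex}t_{k-1}$, the value $F(y_{t_0},\dots,y_{t_{k-1}})$ depends only on the restrictions $t_i{\restriction}N$ and the levels $\Delta(t_i,t_{i+1})$.*
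2. *Every $\Sigma$ colouring of $[D]^2$ with finitely many colours has a perfect homogeneous set. More generally, for $k\geq 2$, every such colouring of $[D]^k$ takes at most $w_{k-1}$ values on $[P]^k$ for some perfect $P\subseteq D$. In general this bound cannot be lowered.*

**(C)** *Suppose $\theta>\omega$. For all but at most $\kappa$ many $x\in D$ and every unbounded $B\subseteq\kappa$, there are an unbounded $K\subseteq B$ and a perfect $P\subseteq D$ such that $y\cap K=x\cap K$ for all $y\in P$. If $|B|=\kappa$, we can take $|K|=\kappa$. In particular, $D$ has a perfect subset $P$ with $\bigcap P$ unbounded in $\kappa$.*

The earlier perfect set theorems follow from the case of (A) in which $\tau=1$ and $F$ is constant. The almost disjointness theorems give *two* members of $D$ with unbounded intersection, whereas (C) gives a perfect set of members with a common unbounded subset. The well-order theorem is strengthened as follows.

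**Corollary 1.** *Let $\prec$ be a $\Sigma$ linear order on more than $\kappa$ subsets of $\kappa$. For every $\lambda<\kappa$, the lexicographic order on ${}^\omega\lambda$ or its reverse embeds into $\prec$.*

The method also gives an analogue of Silver's theorem that analytic sets are Ramsey.

**Corollary 2.** *For every $\Sigma$ set $R$ there is a cofinal $H\subseteq\kappa$ of order type $\theta$ such that either all or none of the cofinal subsets of $H$ belong to $R$. In particular, for regular $\kappa$, the relation $\kappa\to(\kappa)^\kappa$ holds for $\Sigma$ sets.*

The classical models for (A) and (B) are theorems of Laver [La], Galvin [Ga] and Blass [Bl]. From [LM] I take the idea of producing members of $D$ as images of one suitable $x\in D$ under iterated ultrapowers. Ordinal parameters are handled by a lemma of [Sch].

The new ingredient is a parametrization $c\mapsto x_c$ of these images that is compatible with the iteration maps:
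$$j_c(x_b)=x_{j_c(b)}.$$
This identity transfers $\Sigma_1$ facts about tuples, and not only about single points.

## 2. Iterations of a discrete sequence of measures

For a sequence $c$ of ordinals put $\bar c(\alpha)=\sup_{\beta<\alpha}c(\beta)$. Call $c$ *discrete* if $c(\alpha)>\bar c(\alpha)$ for all $\alpha$. In that case $\alpha\le\bar c(\alpha)$.

A *base* is a discrete sequence $a=\langle a_\alpha:\alpha<\theta\rangle$ of measurable cardinals cofinal in $\kappa$, together with a sequence $\vec U$ of normal measures $U_\alpha$ on $a_\alpha$. If $\theta<\kappa$, we also require $\theta<a_0$.

Fix a base. An *iteration* is a set-length linear iterated ultrapower of $V$, with direct limits at limit stages, which at each step uses a member of the current image of $\vec U$. The measures may be used in any order. Its *map* is the embedding from $V$ to the last model. It is *based on $V_\zeta$* if each measure used lies in the current image of $V_\zeta$. It is *above $\mu$* if its map is the identity on $\mu$.

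We use three standard facts; see [St, §3] and [Ka, §19].

**(F1)** All models of an iteration are well-founded. If $j$ is its map, every element of the last model has the form $j(f)(s)$ for a finite sequence $s$ of ordinals.

**(F2)** An iteration of length $\ell$ based on $V_\zeta$ fixes every inaccessible $\rho>\ell,\zeta$. If $\ell,\zeta<\kappa$, it also fixes $\kappa$.

Indeed, the ordinals below $j(\eta)$ are represented by functions $\zeta^{<\omega}\to\eta$ and finite sequences of stages. Counting gives $j[\rho]\subseteq\rho$, and regularity gives continuity at $\rho$. For singular $\kappa$, continuity at $\kappa$ follows from $\theta<a_0$.

**(F3)** If $W\in M$ is a normal measure on $\nu$ in an inner model $M$ of ZFC, and $\rho>(2^\nu)^M$ is a cardinal, then the $\rho$-step iterated ultrapower by $W$ sends $\nu$ to $\rho$.

Let $\sigma$ be a limit of measurable cardinals. An iteration with maps $i_{\eta\eta'}$, for $\eta\le\eta'\le\ell$, is *$\sigma$-bounded* if $\ell<\sigma$ and it is based on some $V_\zeta$ with $\zeta<\sigma$. It is *$\sigma$-weakly normal* if it is $\sigma$-bounded, or if all of the following hold:

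- $\ell\le\sigma$ is a limit ordinal;
- every proper initial segment is $\sigma$-bounded;
- for each $\gamma<\sigma$ there is $\eta<\ell$ with $i_{0\eta}(\gamma)<\operatorname{crit}(i_{\eta\ell})$.

**Stability Lemma** (Schlutzenberg [Sch, Lemma 2.12]). *Let $\sigma$ be a limit of measurable cardinals and $\xi$ an ordinal. There is $\mu<\sigma$ such that every $\sigma$-weakly normal linear iteration of measures above $\mu$ fixes $\xi$.*

This lemma covers arbitrary measures, so $\mu$ does not depend on the base.

### Rigidity

The next lemma is a form of the folklore principle that linear iterations can be normalized. We prove the exact version we need.

**Lemma 3.** *If $j,j'$ are maps of iterations and $j(a)=j'(a)$, then $j=j'$.*

*Proof.* Let $j:V\to M$ be the map of an iteration, and put $A^j=\operatorname{ran}j(a)$. For $\nu\in A^j$, let $U^j_\nu$ be the member of $j(\vec U)$ on $\nu$, and let $\nu^-=\sup(A^j\cap\nu)<\nu$. Define
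$$\mathcal H^j(\gamma)=\{j(f)(s): f\in V\text{ a function},\ s\in\gamma^{<\omega}\cap\operatorname{dom}j(f)\}.$$
This is an elementary substructure of $M$ including $\gamma\cup\operatorname{ran}j$.

Call $\gamma$ *generated* for $j$ if $\gamma\in\mathcal H^j(\gamma)$. Then $\mathcal H^j(\gamma+1)=\mathcal H^j(\gamma)$.

Call $\gamma$ *generic* for $j$, with witness $\nu\in A^j$, if $\nu^-<\gamma<\nu$ and $\gamma$ belongs to every member of $U^j_\nu\cap\mathcal H^j(\gamma)$. Then $\gamma\notin A^j$. Also $\nu\in\mathcal H^j(\gamma)$, since $\nu$ is the least element of $A^j$ above $\nu^-$. Final segments of $\nu$ and the set of $M$-inaccessibles below $\nu$ have measure one, so
$$\mathcal H^j(\gamma)\cap[\gamma,\nu)=\emptyset,\qquad \gamma\text{ is inaccessible in }M,\qquad V_\gamma^M\subseteq\mathcal H^j(\gamma).\tag{1}$$
For the last assertion, apply $j$ to a bijection $\kappa\to V_\kappa$ that maps each inaccessible $\rho<\kappa$ onto $V_\rho$.

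*Claim. Every ordinal is generated or generic for $j$.*

We use induction on the length of the iteration. For the identity map, every ordinal is generated.

If $i:M\to M'$ is elementary and $\gamma$ is generated or generic for $j$, then $i(\gamma)$ has the same property for $i\circ j$. This is because, for each fixed $f$, the relevant condition is a first-order statement about $j(f)$, $\gamma$, $\nu$ and $j(\vec U)$. This observation handles limit stages.

At a successor stage, let $i$ be the ultrapower map by $U^j_\nu$. It remains to consider $\gamma\notin\operatorname{ran}i$, so $\gamma\ge\nu$.

If $\gamma=\nu$, then $\gamma$ is generic for $i\circ j$ with witness $i(\nu)$. Indeed, $i(\nu^-)=\nu^-<\nu$ and $\mathcal H^{i\circ j}(\nu)\subseteq\operatorname{ran}i$.

If $\gamma>\nu$, let $\gamma_0$ be least with $i(\gamma_0)>\gamma$. Then $\gamma_0\ge\nu$, $i[\gamma_0]\subseteq\gamma$, and $\gamma=i(g)(\nu)$ for some $g:\nu\to\gamma_0$ in $M$. Suppose $g\notin\mathcal H^j(\gamma_0)$. By (F1) there is $\eta\ge\gamma_0$ with $g\in\mathcal H^j(\eta+1)\setminus\mathcal H^j(\eta)$. Then $\eta$ is not generated, so it is generic. In particular $\eta\neq\nu$, so $\eta>\nu$. By (1), $g\in V_\eta^M\subseteq\mathcal H^j(\eta)$, a contradiction.

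Hence $g=j(f)(s)$ with $s\in\gamma_0^{<\omega}$. Therefore $\gamma=i(j(f))(i(s))(\nu)$ is generated for $i\circ j$. This proves the claim.

Now assume $j(a)=j'(a)$, so that $A^j=A^{j'}$. We show by induction on $\gamma$ that
$$s\in j(X)\iff s\in j'(X)\qquad\text{for all sets }X\text{ and all }s\in\gamma^{<\omega}.\tag{2}$$
Only the successor step needs an argument. Given (2) at $\gamma$, the rule $\pi(j(f)(s))=j'(f)(s)$ defines an isomorphism $\pi:\mathcal H^j(\gamma)\to\mathcal H^{j'}(\gamma)$. It is the identity on $\gamma$ and satisfies $\pi\circ j=j'$.

Suppose $\gamma$ is generated for $j$. Then $\pi(\gamma)$ is the least ordinal $\ge\gamma$ in $\mathcal H^{j'}(\gamma)$. If $\pi(\gamma)\ne\gamma$, then $\gamma$ is generic for $j'$, and by (1) its witness is $\pi(\gamma)$. From $\pi(\gamma)\in A^{j'}$ we get $\gamma\in A^j=A^{j'}$, which contradicts genericity. So $\pi(\gamma)=\gamma$, and (2) holds at $\gamma+1$. The case where $\gamma$ is generated for $j'$ is symmetric.

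Otherwise $\gamma$ is generic for both maps, with the same witness $\nu=\min(A^j\setminus\gamma)$. Since $\nu$ is defined from $\nu^-<\gamma$, we have $\pi(\nu)=\nu$ and $\pi(U^j_\nu)=U^{j'}_\nu$. For $s\in\gamma^{<\omega}$,
$$s^\frown\gamma\in j(X)\iff\{\xi<\nu:s^\frown\xi\in j(X)\}\in U^j_\nu,$$
and likewise for $j'$. Applying $\pi$ and rearranging coordinates gives (2) at $\gamma+1$.

By (2) and (F1), $j(f)(s)\mapsto j'(f)(s)$ is an isomorphism between the two transitive final models. It is therefore the identity, and $j=j'$. ∎

### Moving the base to a prescribed sequence

Call $c:\theta\to\kappa$ *admissible* if it is discrete and each $c(\alpha)$ is an inaccessible cardinal $\ge a_\alpha$. If $c$ is admissible and $e:\theta\to\theta$ is strictly increasing, then $c\circ e$ is admissible.

Iterating measurables to prescribed cardinals goes back to Kunen [Ku]. When $\theta=\kappa$, some care is needed because the indices move too.

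**Lemma 4.** *For every admissible $c$ there is a $\kappa$-weakly normal iteration whose map $j_c$ fixes $\kappa$ and $\theta$ and satisfies $j_c(a)=c$. It consists of $\theta$ consecutive rounds. Write $j_c^\alpha$ for the map of the first $\alpha$ rounds, and $\nu_\alpha=j_c^\alpha(a)(\alpha)$. Then for $\alpha<\theta$:*

1. *The first $\alpha$ rounds depend only on $c{\restriction}\alpha$, have total length at most $\bar c(\alpha)$, and are based on $V_{\bar a(\alpha)+2}$. Also $j_c^\alpha(a){\restriction}\alpha=c{\restriction}\alpha$.*
2. *The map $j_c^\alpha$ fixes $\kappa$ and every inaccessible above $\bar c(\alpha)$.*
3. *We have $\alpha\le\bar c(\alpha)<\nu_\alpha\le c(\alpha)$. All critical points from round $\alpha$ onward are at least $\nu_\alpha$.*
4. *Round $\alpha$ is trivial if $\nu_\alpha=c(\alpha)$. Otherwise it is the $c(\alpha)$-step iterated ultrapower by the measure on $\nu_\alpha$.*

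*In particular, if $c{\restriction}\beta=a{\restriction}\beta$, then $j_c$ is above $a_\beta$.*

*Proof.* We define the rounds recursively by clause 4. Suppose clause 1 holds at $\alpha$. Clause 2 follows from (F2). Discreteness of $j_c^\alpha(a)$ gives $\bar c(\alpha)<\nu_\alpha$. Since $\alpha\le j_c^\alpha(\alpha)$,
$$\nu_\alpha\le j_c^\alpha(a_\alpha)\le j_c^\alpha(c(\alpha))=c(\alpha).$$
So round $\alpha$ fixes $\alpha$ and the earlier values of $c$, and by (F3) it sends $\nu_\alpha$ to $c(\alpha)$.

At a stage of this round with current map $i$, the measure used is on $i(a)(\alpha)\le i(a_\alpha)$. The total length after the round is at most $\bar c(\alpha)+c(\alpha)=c(\alpha)$. Thus clause 1 holds at $\alpha+1$. The $\nu_\alpha$ increase and later rounds fix earlier values of $c$, so clause 1 also passes to limits.

Next we show:
$$\text{for every }\gamma<\kappa\text{ there is }\alpha<\theta\text{ with }j_c^\alpha(\gamma)<\nu_\alpha.\tag{3}$$
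If $\theta<\kappa$, then all indices are fixed, and
$$\gamma<a_\beta\implies j_c^{\beta+1}(\gamma)<c(\beta)<\nu_{\beta+1}.\tag{4}$$

Suppose $\theta=\kappa$ and (3) fails for $\gamma$. Then $\alpha<j_c^\alpha(\gamma)$ for all $\alpha$. Write $j^{\beta,\alpha}$ for the map of the rounds in $[\beta,\alpha)$. Each limit $\alpha<\kappa$ equals $j^{\beta,\alpha}(\zeta)$ for some $\beta<\alpha$ and $\zeta<j_c^\beta(\gamma)<\kappa$. By Fodor's lemma and regularity of $\kappa$, the same pair $(\beta,\zeta)$ works for two ordinals $\alpha<\alpha'$. Then $j^{\alpha,\alpha'}(\alpha)=\alpha'$, contradicting clause 3. This proves (3).

If only boundedly many rounds are nontrivial, the iteration is $\kappa$-bounded. Otherwise it is $\kappa$-weakly normal by clause 1 and (3).

By (3), $j_c[\kappa]\subseteq\kappa$. Every ordinal below $j_c(\kappa)$ is the image of some $\eta<\kappa$ from an earlier model, and is then at most $j_c(\eta)$. Hence $j_c(\kappa)=\kappa$. It follows that $j_c(\theta)=\theta$ and $j_c(a)=c$. ∎

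**Lemma 5.** *Every $\Sigma$ class $R$ has a* threshold *$\mu<\kappa$: for any base and any admissible $c$ with $j_c$ above $\mu$, if $z\in R$ then $j_c(z)\in R$.*

*Proof.* The ordinal parameters and the entries of the sequence parameters together form a set of fewer than $\theta$ ordinals. Choose $\mu<\kappa$ above their bounds from the Stability Lemma, above the lengths of the sequences, and above the ranks of the parameters from $V_\kappa$. Then $j_c$ fixes all the parameters. Apply elementarity and upward absoluteness of $\Sigma_1$ formulas. ∎

## 3. An equivariant family of subsets of $\kappa$

Given $x\subseteq\kappa$ and a base, put $x_c=j_c(x)$ for admissible $c$. Let $\Phi$ be the set function $c\mapsto x_c$.

**Lemma 6.** *Let $c,d$ be admissible with $d\in\operatorname{dom}j_c(\Phi)$. Then $j_d=i\circ j_c$ for an elementary embedding $i$, and $j_c(\Phi)(d)=x_d$. In particular, if $b$ and $j_c(b)$ are admissible, then*
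$$j_c(x_b)=x_{j_c(b)}.$$

*Proof.* Let $M$ be the target model of $j_c$. By elementarity, $j_c(\Phi)(d)=i(j_c(x))$, where $i$ is the map of an iteration of $M$ by $j_c(\vec U)$ with $i(c)=d$. Concatenating the two iterations gives an iteration of $V$ whose map $i\circ j_c$ sends $a$ to $d$. By Lemma 3, this map is $j_d$. ∎

For a normal measure $U$ on $\mu<\kappa$ and $y\subseteq\mu$, let $y^U\subseteq\kappa$ be the image of $y$ under the $\kappa$-step iterated ultrapower by $U$. Following the idea in [LM, §2], let $E$ be the set of all such $y^U$. Then $|E|\le\kappa$, and $E$ contains every bounded subset of $\kappa$.

For $x\in\mathcal P(\kappa)\setminus E$ and a base, put
$$\delta_\alpha=\Delta\big(x,(x\cap a_\alpha)^{U_\alpha}\big)\in[a_\alpha,\kappa).$$
The base is *adapted to $x$* if $\delta_\alpha<a_{\alpha+1}$ for all $\alpha$. Adapted bases are built by recursion, and at each step $a_\alpha$ can be chosen as large below $\kappa$ as we like.

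For an adapted base, the sequence $\delta=\langle\delta_\alpha:\alpha<\theta\rangle$ is increasing. Let $I_\alpha$ be the set of inaccessibles in the interval $(\delta_\alpha,a_{\alpha+1})$. It has order type $a_{\alpha+1}$.

**Lemma 7.** *Suppose the base is adapted to $x$. Let $c\ne d$ be admissible and $\alpha=\Delta(c,d)$. If $c(\alpha)<d(\alpha)$ and $\delta_\alpha<d(\alpha)$, then $x_c\neq x_d$ and*
$$c(\alpha)\le\Delta(x_c,x_d)<d(\alpha).$$

*Proof.* Let $i=j_c^\alpha=j_d^\alpha:V\to M$, $\nu=i(a)(\alpha)$ and $\varepsilon=i(\delta)(\alpha)$. Then
$$\varepsilon\le i(\delta_\alpha)<i(d(\alpha))=d(\alpha).$$
Let $h_\eta$ be the $\eta$-step iterated ultrapower map of $M$ by the measure $i(\vec U)(\alpha)$ on $\nu$. Put $z=h_\kappa(i(x)\cap\nu)$. By elementarity,
$$\nu\le\varepsilon=\Delta(i(x),z)<i(a)(\alpha+1).$$
For $\eta<\kappa$ we have $h_\eta(\kappa)=\kappa$, and therefore
$$h_\eta(z)=h_{\eta+\kappa}(i(x)\cap\nu)=z.$$
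Thus $\Delta(h_\eta(i(x)),z)=h_\eta(\varepsilon)$.

Round $\alpha$ for $c$ has map $h_\eta$, where $\eta\in\{0,c(\alpha)\}$. All later critical points are at least $h_\eta(i(a)(\alpha+1))$, which exceeds $h_\eta(\varepsilon)$. So $\Delta(x_c,z)=h_\eta(\varepsilon)$. Since $h_\eta$ sends $\nu$ to $c(\alpha)$ and fixes $d(\alpha)$, we obtain
$$c(\alpha)\le\Delta(x_c,z)<d(\alpha).$$
The same computation for $d$ gives $\Delta(x_d,z)\ge d(\alpha)$. The lemma follows. ∎

**Lemma 8.** *Suppose the base is adapted to $x$. Let $Q$ be a cube, let $g:\theta\to\theta$ be strictly increasing, and let $c_t$ be admissible for each $t\in Q$. Suppose that whenever $\Delta(t,u)=\alpha$, we have $\Delta(c_t,c_u)=\alpha$ and $c_t(\alpha),c_u(\alpha)\in I_{g(\alpha)}$. Then $t\mapsto x_{c_t}$ is a homeomorphism onto a perfect set.*

*Proof.* By Lemma 7, $\Delta(t,u)=\alpha$ implies $a_{g(\alpha)}\le\Delta(x_{c_t},x_{c_u})<a_{g(\alpha)+1}$. So for every $\alpha$,
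$$t{\restriction}\alpha=u{\restriction}\alpha\iff x_{c_t}\cap a_{g(\alpha)}=x_{c_u}\cap a_{g(\alpha)}.$$
Hence the map is a homeomorphism onto its range.

Let $y$ be in the closure of the range. Choose $t_\alpha$ whose image agrees with $y$ below $a_{g(\alpha)}$. The sequences $t_\alpha{\restriction}\alpha$ cohere, and their union is mapped to $y$. So the range is closed. ∎

**Standing assumptions for §§4–6.** The set $D$ is as in the Main Theorem, $x\in D\setminus E$, and the base is adapted to $x$ with $a_0$ above a threshold of $D$. By Lemma 5, $x_c\in D$ for every admissible $c$.

## 4. Products of perfect sets

*Proof of (A).* Let $e_\xi(\alpha)$ be the Gödel code of the pair $(\xi,\alpha)$. The maps $e_\xi:\theta\to\theta$, for $\xi<\theta$, are strictly increasing, and their ranges partition $\theta$. Put
$$\vec y=\langle x_{a\circ e_\xi}:\xi<\theta\rangle.$$
Every $j_c$ fixes the sequence $\langle e_\xi:\xi<\theta\rangle$, because it is absolutely definable from $\theta$. By elementarity and Lemma 6,
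$$j_c(\vec y)=\langle j_c(\Phi)(c\circ e_\xi):\xi<\theta\rangle=\langle x_{c\circ e_\xi}:\xi<\theta\rangle.\tag{5}$$
This computation includes the indices $\xi$ outside the range of $j_c$.

Let $R$ be $\Sigma$ with $\vec y\in R$. Choose $\beta$ with $a_\beta$ above a threshold of $R$. Put $Q_\alpha=\{a_\alpha\}$ for $\alpha<\beta$, and $Q_\alpha=I_\alpha$ for $\alpha\ge\beta$.

Every $c\in\prod_\alpha Q_\alpha$ is admissible, since $a_\alpha\le c(\alpha)<a_{\alpha+1}$ and $a$ is discrete. Its map $j_c$ is above $a_\beta$. Hence $j_c(\vec y)\in R$.

By Lemma 8 with $g=e_\xi$, the set
$$P_\xi=\Big\{x_d:d\in\prod_{\alpha<\theta}Q_{e_\xi(\alpha)}\Big\}$$
is a perfect subset of $D$. The ranges of the $e_\xi$ partition $\theta$, so the sequences $c\circ e_\xi$ can be chosen independently. By (5), every point of $\prod_\xi P_\xi$ is $j_c(\vec y)$ for some $c\in\prod_\alpha Q_\alpha$. Thus $\prod_\xi P_\xi\subseteq R$.

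For the last assertion, let $v=F(\vec y{\restriction}\tau)$. Since $v$ is an allowed parameter, the class of $\theta$-sequences $\vec z$ with $F(\vec z{\restriction}\tau)=v$ is $\Sigma$. Apply the argument above to this class. ∎

*Proof of Corollary 2.* Take any base $a$ with $a_0$ above a threshold of $R$. If no cofinal subset of $\operatorname{ran}a$ lies in $R$, let $H=\operatorname{ran}a$.

Otherwise let $H\in R$ be such a subset, and use its increasing enumeration as a new base. The enumeration $c$ of any cofinal subset of $H$ is admissible for this base. By Lemma 5, $\operatorname{ran}c=j_c(H)\in R$. ∎

## 5. Homogeneous perfect sets

The following construction works for every $\theta$. Let $T=\prod_{n<\omega}a_n$. The lexicographic order on $\prod_{m\le n}a_m$ is a well-order of cardinality $a_n<a_{n^2+1}$. Fix an order-preserving map $h_n$ from it into $I_{n^2}$. For $t\in T$ define
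$$c_t(n)=h_n(t{\restriction}(n+1))\quad(n<\omega),\qquad c_t(\alpha)=a_\alpha\quad(\omega\le\alpha<\theta).$$
Each $c_t$ is admissible. Put $y_t=x_{c_t}\in D$.

By Lemma 7, $t\mapsto y_t$ is injective. If $\theta=\omega$, Lemma 8 shows that it is a homeomorphism onto a perfect set. Part (B1) therefore follows from the next proposition.

**Proposition 9.** *Let $F:D^k\to\lambda$ be $\Sigma$, where $1\le k<\omega$. Suppose $k\le N<\omega$ and $a_N$ exceeds both $\lambda$ and a threshold of the graph of $F$. Then for $t_0<_{\rm lex}\dots<_{\rm lex}t_{k-1}$ in $T$, the value $F(y_{t_0},\dots,y_{t_{k-1}})$ depends only on the $t_i{\restriction}N$ and the $\Delta(t_i,t_{i+1})$.*

*Proof.* We express the tuple as the image, under some $j_c$, of a tuple that depends only on these data.

Put $q=(N-1)^2+1\ge N$. The values $c_{t_i}(n)$ with $n<N$ lie below $a_q$, and those with $N\le n<\omega$ lie above it. Let $c$ agree with $a$ outside $[q,\omega)$. On $[q,\omega)$, let $c$ enumerate the set
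$$\{c_{t_i}(n):i<k,\ N\le n<\omega\}$$
in increasing order. For $N\le n<\omega$, define $r_i(n)$ by $c(r_i(n))=c_{t_i}(n)$.

Each level $n$ contributes at most $k$ values, all lying in $I_{n^2}$. Since $k\le n+N-1$,
$$r_i(n)\le(N-1)^2+k(n-N+1)\le n^2.$$
Hence $c(r_i(n))>a_{n^2}\ge a_{r_i(n)}$. So $c$ is admissible, and $j_c$ is above $a_q$.

The functions $r_i$ depend only on the levels $\Delta(t_i,t_{i+1})$. Indeed, values from earlier levels are below values from later levels. Within level $n$ we have $c_{t_i}(n)\le c_{t_{i+1}}(n)$, with equality exactly when $n<\Delta(t_i,t_{i+1})$.

Define
$$b_i(\alpha)=\begin{cases}c_{t_i}(\alpha)&\alpha<N,\\ a_{r_i(\alpha)}&N\le\alpha<\omega,\\ a_\alpha&\omega\le\alpha<\theta.\end{cases}$$
Each $b_i$ is admissible, because $r_i$ is strictly increasing and $r_i(N)\ge q\ge N$. The tuple $\langle b_i:i<k\rangle$ depends only on the data named in the proposition.

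The map $j_c$ fixes $r_i$ and $c_{t_i}{\restriction}N$, and sends $a$ to $c$. Therefore $j_c(b_i)=c_{t_i}$, and Lemma 6 gives $j_c(x_{b_i})=y_{t_i}$. Since $j_c$ fixes every colour, Lemma 5 applied to the graph of $F$ yields
$$F(y_{t_0},\dots,y_{t_{k-1}})=F(x_{b_0},\dots,x_{b_{k-1}}).\qquad∎$$

*Proof of the upper bound in (B2).* View the colouring as a $\Sigma$ function on $D^k$, with value $0$ on tuples with repetitions. Take $N$ from Proposition 9. For sequences vanishing below $N$, the colour is a function $G$ of the $k-1$ splitting levels.

Apply Ramsey's theorem once for each weak order on $k-1$ points. This gives an infinite $S\subseteq\omega\setminus N$ such that, on $S^{k-1}$, the value of $G$ depends only on the weak order of its arguments. The set
$$P=\{y_t:t(n)=0\text{ for all }n\notin S\}$$
is perfect, and at most $w_{k-1}$ colours occur on $[P]^k$. ∎

*Proof of Corollary 1.* The field $D$ of $\prec$ is $\Sigma$. By linearity, so is the characteristic function of $\prec$ on $D^2$. Choose $a_0$ above $\lambda$ and above both thresholds.

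Apply Proposition 9 with $k=N=2$, followed by the pigeonhole principle. We obtain an infinite $S\subseteq\omega\setminus 2$ such that $t\mapsto y_t$ is order-preserving or order-reversing on the sequences vanishing off $S$. These sequences contain a lexicographic copy of ${}^\omega\lambda$. ∎

## 6. Perfect sets with a common part

*Proof of (C).* Fix $x\in D\setminus E$ and an unbounded $B\subseteq\kappa$. For limit $\alpha<\theta$ write $\sigma_\alpha=\bar a(\alpha)$. This is a limit of measurable cardinals.

When building the base, choose $a_\alpha$ at each limit stage so large that $B\cap[\sigma_\alpha,a_\alpha)$ is nonempty. If $|B|=\kappa$, arrange that this set has size greater than $\sigma_\alpha$.

Apply the Stability Lemma at $\sigma_\alpha$. We obtain a nonempty $K_\alpha\subseteq B\cap[\sigma_\alpha,a_\alpha)$ and $r(\alpha)<\alpha$ such that
$$\text{every }\sigma_\alpha\text{-weakly normal iteration above }a_{r(\alpha)}\text{ fixes }\sigma_\alpha\text{ and each point of }K_\alpha.\tag{6}$$
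If $|B|=\kappa$, we can take $|K_\alpha|>\sigma_\alpha$, since there are at most $\sigma_\alpha$ possible values of $r(\alpha)$.

As $\theta$ is regular and uncountable, Fodor's lemma gives a stationary set $S\subseteq\theta$ on which $r$ has a constant value $\beta$. Put $Q_\alpha=\{a_\alpha\}$ if $\alpha<\beta$ or $\alpha$ is odd, and $Q_\alpha=I_\alpha$ otherwise. Let $Q=\prod_\alpha Q_\alpha$. By Lemma 8,
$$P=\{x_c:c\in Q\}$$
is a perfect subset of $D$. For $c\in Q$, the map $j_c$ is above $a_\beta$, and $\bar c(\alpha)=\sigma_\alpha$ at every limit $\alpha$.

*Claim. There is a club $C\subseteq\theta$ of limit ordinals such that, for all $\alpha\in C$ and all $c\in Q$, the first $\alpha$ rounds of $j_c$ form a $\sigma_\alpha$-weakly normal iteration. If $\theta=\kappa$, we may also require $\sigma_\alpha=\alpha$ on $C$.*

By Lemma 4, it suffices to find, for each $\gamma<\sigma_\alpha$, some $\eta<\alpha$ with $j_c^\eta(\gamma)<\nu_\eta$. If $\theta<\kappa$, then (4) provides this at every limit $\alpha$.

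Suppose $\theta=\kappa$, and let $e(\gamma)=2\cdot\gamma+1$. For every $c\in Q$,
$$j_c(a\circ e)=c\circ e=a\circ e.$$
By Lemma 6, $j_{a\circ e}$ factors through $j_c$. Hence $j_c(\gamma)\le j_{a\circ e}(\gamma)$ for all ordinals $\gamma$, and this bound does not depend on $c$.

Let $C$ be the club of limit ordinals $\alpha=\sigma_\alpha$ that are closed under $j_{a\circ e}$. Given $\gamma<\alpha\in C$, put $\eta=j_c(\gamma)<\alpha$. Then $j_c^\eta(\gamma)\le\eta<\nu_\eta$. This proves the claim.

Now let $\alpha\in S\cap C$ and $c\in Q$. By (6), $j_c^\alpha$ fixes $\sigma_\alpha$ and each point of $K_\alpha$. It fixes $\alpha$, because either $\alpha<\theta<a_0$ or $\alpha=\sigma_\alpha$. It fixes $a_\alpha$ by clause 2 of Lemma 4. Therefore
$$\nu_\alpha=j_c^\alpha(a)(\alpha)=j_c^\alpha(a_\alpha)=a_\alpha.$$
The remaining rounds thus fix every ordinal below $a_\alpha$. So $j_c$ fixes $K_\alpha$ pointwise.

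Put $K=\bigcup_{\alpha\in S\cap C}K_\alpha$. This set is unbounded in $\kappa$, and it has size $\kappa$ if $B$ does. For $\xi\in K$ and $c\in Q$,
$$\xi\in x\iff j_c(\xi)\in j_c(x)\iff\xi\in x_c.$$
This proves the first assertions. Finally, $x$ is unbounded because $x\notin E$. Taking $B=x$ gives $K\subseteq\bigcap P$. ∎

## 7. Sharpness

In the examples below, sequences of ordinals are identified with subsets of $\kappa$ by Gödel coding of their graphs.

**The bound $w_{k-1}$ is optimal.** Let $\theta=\omega$, and let $D$ be the set of strictly increasing cofinal maps $\omega\to\kappa$. It is $\Sigma$ and has size $\kappa^\omega>\kappa$. Colour $u_0<_{\rm lex}\dots<_{\rm lex}u_{k-1}$ by the weak order of the numbers $\Delta(u_i,u_{i+1})$. We show that every $X\subseteq D$ with $|X|>\kappa$ realizes all $w_{k-1}$ colours.

We prove by induction on $r$ that every such $X$ contains a lexicographically increasing family $\langle u_s:s\in{}^rk\rangle$ with
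$$\Delta(u_s,u_{s'})=n_{\Delta(s,s')}\qquad\text{for some }n_0<\dots<n_{r-1}.$$
The case $r=0$ is trivial. Call a finite sequence *big* if more than $\kappa$ members of $X$ extend it. All but at most $\kappa$ members of $X$ have only big initial segments. Since $\kappa>2^{\aleph_0}$, the tree of big sequences is uncountable. So some node has uncountably many big immediate successors. Apply the induction hypothesis above each of them. We can choose $k$ successors whose families have the same splitting levels, and their union is a family for $r+1$.

Given a weak order with ranks $\rho_0,\dots,\rho_{k-2}<r$, let $s_0\in{}^rk$ be constantly zero. Obtain $s_{i+1}$ from $s_i$ by adding one at coordinate $\rho_i$. Then $u_{s_0},\dots,u_{s_{k-1}}$ realizes the given weak order. This completes the proof of (B2), and of the Main Theorem.

**Part (C) fails when $\theta=\omega$.** This is the usual tree construction. By iterated Gödel pairing, code finite sequences $s$ injectively by ordinals $\#s<\kappa$ that bound their entries. With $D$ as above, the sets $\{\#(u{\restriction}n):n<\omega\}$, for $u\in D$, form a $\Sigma$ family of more than $\kappa$ unbounded sets. Their pairwise intersections are finite.

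**The analogue of (B1) fails when $\omega<\theta<\kappa$.** Let $D={}^\theta\kappa$. Let $F(u,v)$ record, for each $\alpha<\theta$, whether $u(\alpha)$ is less than, equal to, or greater than $v(\alpha)$. This is a $\Sigma$ colouring with $2^\theta<\kappa$ colours.

After restricting to a cone, the analogue of (B1) would give an injection $t\mapsto y_t$ of ${}^\theta2$ into $D$ such that $F(y_s,y_t)$ depends only on $\Delta(s,t)$ for $s<_{\rm lex}t$. Choose $s,t$ with $\Delta(s,t)=\omega$, and choose $\alpha$ with $y_s(\alpha)\ne y_t(\alpha)$.

Pairs splitting at a finite level $n$ cannot have equal values at $\alpha$. Otherwise, any $u$ with $\Delta(u,s)=n$ would give $y_s(\alpha)=y_u(\alpha)=y_t(\alpha)$. So the same strict inequality occurs for all $n$ in some infinite $S\subseteq\omega$. Then $u\mapsto y_u(\alpha)$ is a strictly monotone map from a lexicographic copy of ${}^S2$ into the ordinals, which is impossible.

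**The hypothesis.** Part (A) implies the conclusion of [LM, Theorem 1.1], so the known lower bounds apply to it. At a singular strong limit cardinal, its conclusion yields an inner model with $\operatorname{cf}\kappa$ many measurable cardinals [LM, Theorem 1.2]. At a weakly compact cardinal, it yields an inner model with a weakly compact limit of measurable cardinals [Sch].

I leave open whether every $\Sigma$ two-colouring of $[D]^2$ has a perfect homogeneous set when $\theta>\omega$.
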